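\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ms}{\mathscr}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\UMD}{\mathrm{UMD}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
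\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Weighted bounds imply vector-valued sparse domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a multilinear operator which is bounded with respect to the limited range multilinear Muckenhoupt weights, for one tuple of exponents, satisfies vector-valued sparse domination for every tuple of quasi-Banach function spaces with the multilinear $\UMD$ property of Lorist and Nieraeth. The averaging exponents increase by an arbitrarily small amount, which cannot be avoided, while the weighted bounds extend in their full range.

If the operator is dominated by sparse forms to begin with, then the averaging exponents are preserved, also in the quasi-Banach range. If these forms involve $L^1$-averages of the dual function, then the vector-valued domination even holds pointwise. These results solve a problem and prove a conjecture of Lorist and Nieraeth.
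\end{abstract}

\maketitle

\section{Introduction}

The problem of extending an operator on $L^p(\R^d)$ to functions with values in a function space is closely tied to weighted norm inequalities. Bourgain \cite{Bo84} and Rubio de Francia \cite{Ru86} characterized the $\UMD$ property of a Banach function space $X$ through the boundedness of the lattice Hardy--Littlewood maximal operator with values in $X$ and in $X^*$. Rubio de Francia also showed that an operator which is bounded with respect to all Muckenhoupt weights has a bounded extension to every such space. His theorem was carried over to multilinear operators in \cite{LN19}, with a $\UMD$ condition on each of the spaces $X_1,\dots,X_m$. The extrapolation theory \cite{LMO20,LMMOV21,Ni19} for the multilinear weight classes of \cite{LOPTT09} reaches further spaces, such as $\ell^\infty$, but only in the scale of iterated Lebesgue spaces.

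Lorist and Nieraeth \cite{LN22} introduced a condition $\UMD_{\vec r,s}$ on the tuple $\vec X=(X_1,\dots,X_m)$ as a whole, which covers both kinds of examples. For an operator $T$ and its extension
\[
\widetilde T(\vec f\,)(x,\omega):=T(\vec f(\cdot,\omega))(x),\qquad (x,\omega)\in\R^d\times\Omega,
\]
their main theorem is implication (2) in the diagram
\[
\begin{array}{ccc}
\text{sparse domination for }T&\overset{(1)}{\Longrightarrow}&\text{weighted bounds for }T\\[4pt]
{\scriptstyle(2)}\Downarrow&&\Downarrow{\scriptstyle(3)}\\[4pt]
\text{sparse domination for }\widetilde T&\overset{(4)}{\Longrightarrow}&\text{weighted bounds for }\widetilde T
\end{array}
\]
in which (1) and (4) are standard. They left two problems open. The first is whether (3) holds under their condition. The second concerns quasi-Banach spaces, for which they need an $\ell^q$-version of sparse domination with $q<1$ as a hypothesis. They conjectured that this version follows from the usual one \cite[Conjecture 6.2]{LN22}. This was known for particular operators, such as the bilinear Hilbert transform \cite{BM21} and rough singular integrals \cite{CLRT}.

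Two recent papers bear on the diagram. Laukkarinen and Lorist \cite{LL26} prove that sparse domination of a bilinear form implies convex body domination. In their introduction they observe that (1) can be reversed, away from the endpoint, for $m=1$ and the full classes $A_p$. They use a weight built from the separate maximal functions of $f$ and of the dual function. This does not carry over to $m\geq2$, where a product of maximal functions can be much larger than the multisublinear maximal function. Cao \cite{Ca26} settles \cite[Conjecture 6.5]{Ni23} by extrapolating multilinear weighted bounds to Banach function spaces over $\R^d$, assuming a bound for a multisublinear maximal operator. That theorem gives norm estimates for scalar-valued functions.

\bigskip

We solve both problems from \cite{LN22}, and we show that the upper right corner of the diagram already implies the lower left one. There are three ingredients:
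\begin{itemize}
\item An integrable majorant associated with a multisublinear maximal function. On its own it proves the conjecture.
\item A multilinear version of Neugebauer's theorem \cite{Ne83} on inserting Muckenhoupt weights. Together with the majorant it reverses (1) in the multilinear, limited range setting.
\item A self-improvement property of the multilinear $\UMD$ condition. We obtain it from a Rubio de Francia algorithm in which sums are replaced by geometric means.
\end{itemize}
A duality argument moreover turns domination in form into pointwise domination. In the linear case this strengthens the conclusion of \cite[Theorem 1.1]{LN22} under the same hypotheses.

\begin{theorem}\label{thm:linear}
Suppose that for all $f,g\in L^\infty_c(\R^d)$ there is a sparse collection $\mc S$ with
\[
\int_{\R^d}|Tf|\,|g|\dd x\leq C_T\sum_{Q\in\mc S}\ip{f}_{1,Q}\ip{g}_{1,Q}|Q|.
\]
Let $X$ be a $\UMD$ Banach function space and let $f\in L^\infty_c(\R^d;X)$ be a simple function for which $\widetilde Tf$ is measurable. Then there are sparse collections $\mc S_1,\dots,\mc S_L$, with $L=3^d(2^d+1)$, such that
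\[
\nrm{\widetilde Tf}_X\lesssim_X C_T\sum_{l=1}^L\sum_{Q\in\mc S_l}\ip{\nrm{f}_X}_{1,Q}\ind_Q\qquad\text{a.e.}
\]
\end{theorem}

For the general result let $\vec r\in(0,\infty)^m$, $s\in(r,\infty]$ and $q\in(0,s)$; see Convention \ref{conv} for the notation. We say that $T$ satisfies \emph{$(\vec r,s,q)$-sparse domination} if for all $\vec f,g\in L^\infty_c(\R^d)$ there is a sparse collection $\mc S$ with
\begin{equation}\label{eq:sparse}
\nrm{T(\vec f\,)\,g}_{L^q(\R^d)}\leq C_T\Big(\sum_{Q\in\mc S}\Big(\prod_{j=1}^m\ip{f_j}_{r_j,Q}\Big)^q\ip{g}_{s_q,Q}^q|Q|\Big)^{\frac1q},\qquad \frac1{s_q}:=\frac1q-\frac1s.
\end{equation}
We use the same term for $\widetilde T$ if \eqref{eq:sparse} holds for all simple $\vec f\in L^\infty_c(\R^d;\vec X)$, with $\nrm{\widetilde T(\vec f\,)}_X$ and $\nrm{f_j}_{X_j}$ in place of $T(\vec f\,)$ and $f_j$. We write $\vec X\in\UMD^*_{\vec r,s}$ if $\vec X^q\in\UMD_{\vec r/q,s/q}$ for at least one $q\in(0,s)$. This class contains all tuples to which the extension theorems of \cite{LN22} apply.

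\begin{theorem}\label{thm:main}
Let $\vec r\in(0,\infty)^m$, $s\in(r,\infty]$ and $\vec X\in\UMD^*_{\vec r,s}$. Let $T$ be an operator on $m$-tuples of functions in $L^\infty_c(\R^d)$ such that $\widetilde T(\vec f\,)$ is measurable for all simple $\vec f\in L^\infty_c(\R^d;\vec X)$.
\begin{enumerate}[(i)]
\item Suppose that for one $\vec p\in(0,\infty]^m$ with $\vec p>\vec r$ and $p<s$, and a nondecreasing function $\phi$,
\begin{equation}\label{eq:weighted}
\nrm{T(\vec f\,)}_{L^p_w(\R^d)}\leq\phi([\vec w]_{\vec p,(\vec r,s)})\prod_{j=1}^m\nrm{f_j}_{L^{p_j}_{w_j}(\R^d)}
\end{equation}
for all $\vec w\in A_{\vec p,(\vec r,s)}$ and $\vec f\in L^\infty_c(\R^d)$. Then $\widetilde T$ satisfies $(\vec\rho,\sigma,q)$-sparse domination for all $\vec\rho>\vec r$ and all $0<q<\sigma<s$.
\item Suppose that $T$ satisfies $(\vec r,s,q_0)$-sparse domination. Then $\widetilde T$ satisfies $(\vec r,s,q)$-sparse domination for every $q\in(0,q_0]$ for which $X$ is $q$-convex. If $s=\infty$, then for each simple $\vec f$ there are moreover sparse collections $\mc S_1,\dots,\mc S_L$, with $L=3^d(2^d+1)$, such that
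\[
\nrm{\widetilde T(\vec f\,)}_X\lesssim_{\vec X,\vec r,q,q_0}C_T\Big(\sum_{l=1}^L\sum_{Q\in\mc S_l}\prod_{j=1}^m\ip{\nrm{f_j}_{X_j}}_{r_j,Q}^q\ind_Q\Big)^{\frac1q}\qquad\text{a.e.}
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{LN22} is the first assertion of (ii) with $q=q_0$. The product $X$ is always $r$-convex, so (ii) applies with $q=\min\{q_0,r\}$ to every tuple in $\UMD^*_{\vec r,s}$. In (i) one can take neither $\vec\rho=\vec r$ nor $\sigma=s$, see Example \ref{ex:loss}. This loss does not affect the weighted bounds, and we obtain implication (3).

\begin{corollary}\label{cor:weights}
Under the assumptions of Theorem \ref{thm:main}(i), for every $\vec p\in(0,\infty]^m$ with $\vec p>\vec r$ and $p<s$ there is a nondecreasing function $\psi$ such that
\[
\nrm{\widetilde T(\vec f\,)}_{L^p_w(\R^d;X)}\leq\psi([\vec w]_{\vec p,(\vec r,s)})\prod_{j=1}^m\nrm{f_j}_{L^{p_j}_{w_j}(\R^d;X_j)}
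\]
for all $\vec w\in A_{\vec p,(\vec r,s)}$ and all simple $\vec f\in L^\infty_c(\R^d;\vec X)$.
\end{corollary}

We make no claim that $\psi$ is optimal. We prove these results for tuples of functions, without reference to an operator. In that formulation the multilinear $\UMD$ condition is also necessary, see Theorem \ref{thm:char}.

The remaining sections are arranged as follows:
\begin{itemize}
\item Section \ref{sec:prelim} fixes the definitions and states the results that we quote.
\item Section \ref{sec:exponent} proves the conjecture and the passage to pointwise domination.
\item Section \ref{sec:converse} reverses implication (1).
\item Section \ref{sec:self} establishes the self-improvement of the multilinear $\UMD$ property.
\item Section \ref{sec:main} contains the main results, and Section \ref{sec:appl} their applications.
\end{itemize}

\subsection*{Notation}
Cubes have sides parallel to the axes, and $\ip{f}_{t,Q}:=(\frac1{|Q|}\int_Q|f|^t\dd x)^{1/t}$, with the usual modification for $t=\infty$. A weight is a measurable function with values in $(0,\infty)$, and $\nrm{f}_{L^p_w}:=\nrm{fw}_{L^p}$. We set $0\cdot\infty=0$. Implicit constants may always depend on $d$ and on the length of the tuples. Numbered references to \cite{LN22} follow its arXiv version.

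\begin{convention}\label{conv}
For tuples of exponents $\vec p$, weights $\vec w$ and spaces $\vec X$ we write $\frac1p:=\sum_j\frac1{p_j}$, $w:=\prod_jw_j$ and $X:=\prod_jX_j$. Inequalities, powers and norms of tuples are taken coordinatewise. Given $\vec r\in(0,\infty)^m$ and $s\in(r,\infty]$, we call $\vec p\in(0,\infty]^m$ \emph{admissible} if $\vec p>\vec r$ and $p<s$.
\end{convention}

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and the multilinear \texorpdfstring{$\UMD$}{UMD} property}
A \emph{quasi-Banach function space} over a $\sigma$-finite measure space $(\Omega,\mu)$ is an order ideal $X\subseteq L^0(\Omega)$ with a monotone quasi-norm, which contains an a.e.\ positive function and has the Fatou property. We put $\nrm{\xi}_X=\infty$ for $\xi\notin X$. The space $X^q$ is defined by $\nrm{\xi}_{X^q}:=\nrm{|\xi|^{1/q}}_X^q$, and $X$ is \emph{$q$-convex} if this is a norm. It is \emph{$s$-concave} if $(\sum_k\nrm{\xi_k}_X^s)^{1/s}\leq\nrm{(\sum_k|\xi_k|^s)^{1/s}}_X$ for all finite sequences. The product $X=\prod_jX_j$ is quasi-normed by
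\[
\nrm{\xi}_X:=\inf\Big\{\prod_j\nrm{\xi_j}_{X_j}:|\xi|\leq\prod_j|\xi_j|\Big\}.
\]
As in \cite{LN22}, the term \emph{tuple} of quasi-Banach function spaces includes the requirement that the product is such a space. If each $X_j$ is $r_j$-convex, then $X$ is $r$-convex by H\"older's inequality.

We use the following standard facts; see \cite{LT79,LN24}. The K\"othe dual of a Banach function space is a Banach function space, so it contains an a.e.\ positive function. If $X$ is an order-continuous Banach function space, then its K\"othe dual is $X^*$, and $X^*$ is $s'$-convex if and only if $X$ is $s$-concave. Moreover $X\cdot X^*=L^1(\Omega)$ isometrically, by Lozanovskii's theorem \cite{Lo69}.

If $X$ is $t$-convex and $F$ is measurable on $\R^d\times\Omega$, then $x\mapsto\nrm{F(x,\cdot)}_X$ is measurable, and Minkowski's inequality $\nrm{\ip{F}_{t,Q}}_X\leq\ip{\nrm{F}_X}_{t,Q}$ holds. Here and below, averages and maximal operators act in the variable $x\in\R^d$. We write $L^p_w(\R^d;X)$ for the resulting mixed-norm space, which contains the Bochner space isometrically. If $X$ is an order-continuous Banach function space and $1\leq p<\infty$, then
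\begin{equation}\label{eq:duality}
\nrm{h}_{L^p_w(\R^d;X)}=\sup\Big\{\nrm{hg}_{L^1(\R^d\times\Omega)}:\nrm{g}_{L^{p'}_{w^{-1}}(\R^d;X^*)}\leq1\Big\}
\end{equation}
for all measurable $h$, by \cite[Proposition 1.3.1]{HNVW16} and monotone convergence.

For a collection of cubes $\mc D$ let
\[
M^{\mc D}_{\vec r}(\vec f\,):=\sup_{Q\in\mc D}\prod_j\ip{f_j}_{r_j,Q}\ind_Q.
\]
We omit $\mc D$ if it consists of all cubes. In that case the supremum may be restricted to the countably many cubes with rational vertices.

\begin{definition}[\cite{LN22}]
We write $\vec X\in\HL_{\vec r}$ if each $X_j$ is $r_j$-convex and, for some $\vec p>\vec r$, the operators $M^{\mc D}_{\vec r}$ with $\mc D$ finite are uniformly bounded from the product of the Bochner spaces $L^{p_j}(\R^d;X_j)$ to $L^p(\R^d;X)$. For $s>\max\{r,1\}$ we write $\vec X\in\UMD_{\vec r,s}$ if $X$ is an order-continuous Banach function space and $(\vec X,X^*)\in\HL_{(\vec r,s')}$.
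\end{definition}

Thus if $\vec X\in\UMD^*_{\vec r,s}$, then each $X_j$ is $r_j$-convex and $X$ is order-continuous and $s$-concave. For $m=1$, the class $\UMD_{1,\infty}$ consists of the $\UMD$ Banach function spaces \cite[Proposition 4.3]{LN22}. We need the following case of \cite[Theorem 3.4]{LN22}.

\begin{theorem}\label{thm:LN}
If $\vec X\in\UMD_{\vec r,s}$, then for all simple $\vec f\in L^\infty_c(\R^d;\vec X)$ and $g\in L^\infty_c(\R^d;X^*)$
\begin{equation}\label{eq:LN}
\nrm{M_{(\vec r,s')}(\vec f,g)}_{L^1(\R^d\times\Omega)}\lesssim_{\vec X,\vec r,s}\big\|M_{(\vec r,s')}(\nrm{\vec f\,}_{\vec X},\nrm{g}_{X^*})\big\|_{L^1(\R^d)}.
\end{equation}
\end{theorem}

\subsection{Sparse forms and weighted bounds}
A collection $\mc S$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E_Q\subseteq Q$ with $|E_Q|\geq\frac12|Q|$. We fix dyadic grids $\ms D^1,\dots,\ms D^{3^d}$, with side lengths in $2^\Z$, such that every cube $Q$ lies in a cube of one of the grids of measure at most $6^d|Q|$; see \cite{LN18}. We call the cubes of these grids \emph{dyadic}. By \cite[Remark 1.5]{CDO17} and \cite[Proposition 2.5]{LN22}, the supremum over all sparse $\mc S$ of the right-hand side of \eqref{eq:sparse} is comparable to $C_T\nrm{M_{(\vec r,s_q)}(\vec f,g)}_{L^q}$. We will work with this expression.

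For admissible $\vec p$, the class $A_{\vec p,(\vec r,s)}$ consists of the tuples of weights with
\[
[\vec w]_{\vec p,(\vec r,s)}:=\sup_Q\ \ip{w}_{(\frac1p-\frac1s)^{-1},Q}\prod_{j=1}^m\ip{w_j^{-1}}_{(\frac1{r_j}-\frac1{p_j})^{-1},Q}<\infty.
\]
This quantity is at least $1$.

\begin{definition}
Let $h,f_1,\dots,f_m$ be measurable functions on $\R^d$.
\begin{itemize}
\item For admissible $\vec p$ and nondecreasing $\phi\colon[1,\infty)\to(0,\infty)$ we write $(h,\vec f\,)\in W^{\vec p}_{\vec r,s}(\phi)$ if \eqref{eq:weighted} holds for all $\vec w\in A_{\vec p,(\vec r,s)}$, with $h$ in place of $T(\vec f\,)$.
\item For $q\in(0,s)$ we write $(h,\vec f\,)\in S^q_{\vec r,s}(C)$ if $\nrm{hg}_{L^q}\leq C\nrm{M_{(\vec r,s_q)}(\vec f,g)}_{L^q}$ for all $g\in L^\infty_c(\R^d)$, and hence for all measurable $g$.
\end{itemize}
\end{definition}

Both conditions pass to increasing limits in $|h|$, so we may allow $h$ to take the value $\infty$. Both force $h=0$ if some $f_j$ vanishes a.e. They are also preserved, with the obvious change of constants, if we raise all functions, weights and spaces to a power $q>0$ and divide all exponents by $q$. We refer to this as \emph{rescaling}.

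We quote two results of Nieraeth. The first is \cite[Proposition 2.14]{Ni19}, applied to the weights $(\vec w,w^{-1})$. The second is \cite[Theorem 2.2]{Ni19}; see also \cite{LMO20,LMMOV21}.

\begin{proposition}\label{prop:max}
Let $\vec p$ be admissible with $p>1$. There is a $\gamma=\gamma(\vec p,\vec r,s)$ such that
\[
\nrm{M_{(\vec r,s')}(\vec f,g)}_{L^1}\lesssim_{\vec p,\vec r,s}[\vec w]_{\vec p,(\vec r,s)}^\gamma\,\nrm{g}_{L^{p'}_{w^{-1}}}\prod_{j=1}^m\nrm{f_j}_{L^{p_j}_{w_j}}.
\]
\end{proposition}

\begin{theorem}\label{thm:extrap}
If $\vec p_0$ and $\vec p$ are admissible, then $W^{\vec p_0}_{\vec r,s}(\phi)\subseteq W^{\vec p}_{\vec r,s}(\psi)$ for a nondecreasing $\psi$ depending only on $\phi$, $d$ and the exponents.
\end{theorem}

We also use the reverse H\"older inequality in the form of \cite[Proposition 2.2 and Theorem 2.3]{HP13}. If a weight $v$ satisfies $\ip{v}_{1,Q}\leq B\exp(\frac1{|Q|}\int_Q\log v)$ for all cubes, then
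\begin{equation}\label{eq:RH}
\ip{v}_{1+\eps,Q}\leq2\ip{v}_{1,Q},\qquad 0<\eps\leq c_d/B.
\end{equation}
Kolmogorov's inequality states that if $G\geq0$ and $\nu(G>\lambda)\leq A/\lambda$ for all $\lambda>0$, then
\begin{equation}\label{eq:Kol}
\int_EG^\theta\dd\nu\leq\tfrac1{1-\theta}A^\theta\nu(E)^{1-\theta},\qquad0<\theta<1.
\end{equation}
Finally, weak compactness and Mazur's lemma give the following.

\begin{lemma}\label{lem:mazur}
Let $(u^N)_{N\geq1}$ be bounded in $L^2(v\dd\nu;\R^k)$, where $v>0$ a.e. Then there are convex combinations $\tilde u^N$ of $u^N,u^{N+1},\dots$ which converge in this space and a.e.
\end{lemma}

\section{Changing the summation exponent in sparse domination}\label{sec:exponent}

The next lemma provides the majorant used in this section and in Section \ref{sec:converse}.

\begin{lemma}\label{lem:major}
Let $n\geq2$ and $\vec\rho\in(0,\infty)^n$. Let $f_1,\dots,f_n$ be measurable, none of them zero a.e., with $\Lambda:=\nrm{M_{\vec\rho}(\vec f\,)}_{L^1}<\infty$. Put $a_Q:=\prod_{i=1}^n\ip{f_i}_{\rho_i,Q}$. For each $j$ there is a function $H_j\geq0$, positive on $\{f_j\neq0\}$, such that
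\[
\nrm{H_j}_{L^1}\leq 4\cdot3^d\,2^{|1-\rho|}\,\frac{\rho_j}{\rho}\,\Lambda
\]
and, for every dyadic cube $Q$,
\begin{equation}\label{eq:major}
a_Q|f_j|^{\rho_j}\leq\ip{f_j}_{\rho_j,Q}^{\rho_j}H_j\qquad\text{on }Q.
\end{equation}
\end{lemma}

\begin{proof}
All $a_Q$ are finite, and every cube lies in a dyadic cube with $a_Q>0$. Hence the measures $\mathrm d\mu_i:=|f_i|^{\rho_i}\dd x$ are locally finite. Define
\[
H_j:=|f_j|^{\rho_j}\sum_\alpha\ \sup_{Q\in\ms D^\alpha,\ a_Q>0}\frac{a_Q|Q|}{\mu_j(Q)}\ind_Q.
\]
Only the bound for the integral needs proof. By monotone convergence it suffices to estimate the contribution of a finite collection $\mc D\subseteq\ms D^\alpha$ of cubes with $a_Q>0$.

For $k\in\Z$ let $\mc D_k:=\{Q\in\mc D:2^k<a_Q\leq2^{k+1}\}$, and let $\mc P_k$ consist of its maximal cubes. Then
\begin{equation}\label{eq:levels}
\sum_k\sum_{P\in\mc P_k}a_P|P|\leq\sum_k2^{k+1}|\{M_{\vec\rho}(\vec f\,)>2^k\}|\leq4\Lambda.
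\end{equation}
Fix $P\in\mc P_k$. Since $a_Q^\rho|Q|=\prod_i\mu_i(Q)^{\rho/\rho_i}$ and $\sum_i\rho/\rho_i=1$, every $Q\in\mc D_k$ with $Q\subseteq P$ satisfies
\[
\frac{a_Q|Q|}{\mu_j(Q)}\ind_Q=a_Q^{1-\rho}\prod_{i\neq j}\Big(\frac{\mu_i(Q)}{\mu_j(Q)}\Big)^{\frac\rho{\rho_i}}\ind_Q\leq2^{|1-\rho|}a_P^{1-\rho}\prod_{i\neq j}N_i^{\frac\rho{\rho_i}},
\]
where $N_i$ is the supremum of $\frac{\mu_i(R)}{\mu_j(R)}\ind_R$ over the cubes $R\in\mc D_k$ contained in $P$. Selecting maximal cubes shows that $\mu_j(N_i>\lambda)\leq\mu_i(P)/\lambda$. Put $\theta:=\sum_{i\neq j}\rho/\rho_i=1-\rho/\rho_j$. H\"older's inequality and \eqref{eq:Kol} give
\[
\int_P\prod_{i\neq j}N_i^{\frac\rho{\rho_i}}\dd\mu_j\leq\prod_{i\neq j}\Big(\int_PN_i^\theta\dd\mu_j\Big)^{\frac\rho{\theta\rho_i}}\leq\frac{\rho_j}\rho\prod_{i=1}^n\mu_i(P)^{\frac\rho{\rho_i}}=\frac{\rho_j}\rho\,a_P^\rho|P|.
\]
So these cubes contribute at most $2^{|1-\rho|}\frac{\rho_j}\rho a_P|P|$ to the integral. Summing by means of \eqref{eq:levels}, and then over $\alpha$, finishes the proof.
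\end{proof}

We can now prove \cite[Conjecture 6.2]{LN22}.

\begin{theorem}\label{thm:conj}
Let $\vec r\in(0,\infty)^m$ and $0<q\leq q_0<s\leq\infty$. There is a constant $c$, depending only on $d$ and the exponents, such that $S^{q_0}_{\vec r,s}(C)\subseteq S^q_{\vec r,s}(cC)$.
\end{theorem}

\begin{proof}
By rescaling and homogeneity assume that $q<q_0=1$ and $C=1$. Let $(h,\vec f\,)\in S^1_{\vec r,s}(1)$, and put $t:=(s/q)'$ and $a_Q:=\prod_{j=1}^m\ip{f_j}_{r_j,Q}$. We must show that for $0\leq g\in L^\infty_c(\R^d)$
\[
\int|h|^qg\dd x\lesssim\Lambda:=\int\sup_Qa_Q^q\ip{g}_{t,Q}\ind_Q\dd x.
\]
We may assume that $\Lambda<\infty$ and that none of $f_1,\dots,f_m,g$ vanishes a.e. Apply Lemma \ref{lem:major} to the functions $(|\vec f\,|^q,g)$, the exponents $(\vec r/q,t)$ and the last index. It yields an $H$, positive on $\{g>0\}$, with $\nrm{H}_{L^1}\lesssim\Lambda$ and
\[
H\geq a_Q^q\ip{g}_{t,Q}^{1-t}g^t\qquad\text{on }Q
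\]
for every dyadic $Q$ with $\ip{g}_{t,Q}>0$.

Let $\tilde g:=g^{1/q}H^{1-1/q}$ on $\{g>0\}$ and $\tilde g:=0$ elsewhere. Note that $1-\frac1q<0$ and $\frac1q+t(1-\frac1q)=\frac t{s'}$. So on a dyadic cube with $a_Q\ip{g}_{t,Q}>0$ we have
\[
\tilde g\leq a_Q^{q-1}\ip{g}_{t,Q}^{1-t/s'}g^{t/s'},\qquad\text{and therefore}\qquad a_Q\ip{\tilde g}_{s',Q}\leq a_Q^q\ip{g}_{t,Q}.
\]
On the remaining dyadic cubes the last inequality is trivial. Since every cube lies in a dyadic cube of comparable measure, the hypothesis gives
\[
\int|h|\tilde g\dd x\leq\nrm{M_{(\vec r,s')}(\vec f,\tilde g)}_{L^1}\lesssim\Lambda.
\]
Finally, $g=\tilde g^qH^{1-q}$, so H\"older's inequality yields
\[
\int|h|^qg\dd x\leq\Big(\int|h|\tilde g\dd x\Big)^q\Big(\int H\dd x\Big)^{1-q}\lesssim\Lambda.\qedhere
\]
\end{proof}

For $s=\infty$, domination in form is in fact pointwise domination. The stopping time argument in the last step of the proof is of a standard kind, cf.\ \cite{CR16,LN18}.

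\begin{theorem}\label{thm:pointwise}
Let $\vec f\in L^\infty_c(\R^d)$ and $(h,\vec f\,)\in S^q_{\vec r,\infty}(C)$. Then there are sparse collections $\mc S_1,\dots,\mc S_L$, with $L=3^d(2^d+1)$, such that
\[
|h|\lesssim_{\vec r,q}C\Big(\sum_{l=1}^L\sum_{Q\in\mc S_l}\prod_{j=1}^m\ip{f_j}_{r_j,Q}^q\ind_Q\Big)^{\frac1q}\qquad\text{a.e.}
\]
\end{theorem}

\begin{proof}
Assume that $q=C=1$ and $h\geq0$, and put $a_Q:=\prod_j\ip{f_j}_{r_j,Q}$. Note that $M_{(\vec r,1)}(\vec f,g)$ is integrable for $g\in L^\infty_c(\R^d)$.

\emph{Step 1: separation.} Let $\ms Q$ be the disjoint union of the grids. Let $\mc K$ be the convex set of all $c\in[0,1]^{\ms Q}$ such that $\sum_{Q\in\ms D^\alpha,\,Q\subseteq R}c_Q|Q|\leq|R|$ for all $\alpha$ and $R\in\ms D^\alpha$. For $\mc F\subseteq\ms D^\alpha$ and numbers $\beta_Q\geq0$ we have
\begin{equation}\label{eq:carleson}
\sup_{c\in\mc K}\sum_{Q\in\mc F}c_Q\beta_Q|Q|=\int\sup_{Q\in\mc F}\beta_Q\ind_Q\dd x.
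\end{equation}
It suffices to check this for finite $\mc F$. Then ``$\leq$'' follows by decomposing the level sets into maximal cubes. For ``$\geq$'' take $c_Q=|E_Q|/|Q|$, with disjoint sets $E_Q\subseteq Q$ on which the supremum equals $\beta_Q$.

Put $A_c:=\sum_{Q\in\ms Q}c_Qa_Q\ind_Q$. By \eqref{eq:carleson} and the hypothesis, $A_c$ and $h$ are locally integrable and
\[
\int hg\dd x\leq C_0\sup_{c\in\mc K}\int A_cg\dd x,\qquad0\leq g\in L^\infty_c(\R^d),
\]
where $C_0:=6^{d(1+1/r)}$. Consider the convex set of real $u\in L^1_\loc$ with $u\leq C_0A_c$ for some $c\in\mc K$. The dual of the Fr\'echet space $L^1_\loc$ is $L^\infty_c$, and a functional that is bounded above on this set is nonnegative. So by the Hahn--Banach theorem $h$ lies in the closure of the set: there are $c^N\in\mc K$ and $u^N\leq C_0A_{c^N}$ with $u^N\to h$ in $L^1_\loc$.

\emph{Step 2: the limit.} Passing to a subsequence, $c^N$ converges coordinatewise to some $c\in\mc K$. Let $\mc F_k$ be the finite set of $Q\in\ms Q$ with $a_Q>0$ and side length in $[2^{-k},2^k]$. For $0\leq g\in L^\infty_c(\R^d)$, \eqref{eq:carleson} gives
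\[
\int hg\dd x\leq C_0\int A_cg\dd x+C_0\sum_\alpha\int\sup_{Q\in\ms D^\alpha\setminus\mc F_k}a_Q\ip{g}_{1,Q}\ind_Q\dd x.
\]
As $k\to\infty$ the last integrand tends to $g\prod_j|f_j|$ a.e., by Lebesgue differentiation for the small cubes and since $a_Q\to0$ uniformly as $|Q|\to\infty$. It is dominated by $M_{(\vec r,1)}(\vec f,g)$. Since $g$ is arbitrary, we obtain $h\leq C_0(A_c+3^d\prod_j|f_j|)$ a.e., and so
\begin{equation}\label{eq:hcarleson}
h\leq C_0\sum_\alpha\Big(\sum_{Q\in\ms D^\alpha}c_Qa_Q\ind_Q+\sup_{Q\in\ms D^\alpha}a_Q\ind_Q\Big)\qquad\text{a.e.}
\end{equation}

\emph{Step 3: stopping cubes.} Fix $\alpha$ and choose $\lambda\geq1$ with $m\lambda^{-r}+\lambda^{-1}\leq\frac12$. For $F\in\ms D^\alpha$ with $a_F>0$, call \emph{children} of $F$ the maximal $Q\subsetneq F$ in $\ms D^\alpha$ for which
\[
a_Q>\lambda a_F\qquad\text{or}\qquad\sum_{R\in\ms D^\alpha,\ Q\subseteq R\subseteq F}c_R>\lambda.
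\]
In the first case $\ip{f_j}_{r_j,Q}^{r_j}>\lambda^r\ip{f_j}_{r_j,F}^{r_j}$ for some $j$, so these cubes cover a set of measure at most $m\lambda^{-r}|F|$. Those of the second kind cover at most $|F|/\lambda$, by Chebyshev's inequality. Thus the children fill at most half of $F$. The subcubes of $F$ that are not contained in a child contribute at most $(\lambda^2+\lambda)a_F\ind_F$ to the bracket in \eqref{eq:hcarleson}.

Choose $k$ such that $2^k$ exceeds the diameter of the support of $f_1$. At most $2^d$ cubes of $\ms D^\alpha$ of side length $2^k$ meet this support. Start from these cubes and pass to children repeatedly, discarding cubes with $a_F=0$. This produces one sparse collection, which accounts for all cubes of side length at most $2^k$. Every larger cube with $a_Q>0$ is an ancestor of a starting cube. The ancestors form at most $2^d$ chains, each of which is sparse, and each ancestor contributes at most $2a_Q\ind_Q$.
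\end{proof}

\section{From weighted bounds to sparse domination}\label{sec:converse}

Neugebauer \cite{Ne83} showed that an $A_p$ weight can be inserted between two weights satisfying a power bump condition. The case $n=2$ of the following theorem is a form of his result. For general $n$ we construct the logarithms of the weights one scale at a time.

\begin{theorem}\label{thm:insert}
Let $n\geq2$ and $\vec t,\vec\tau\in(0,\infty)^n$ with $\vec t<\vec\tau$. Let $U_1,\dots,U_n\geq0$ be measurable, none of them zero a.e., with $\prod_j\ip{U_j}_{\tau_j,Q}\leq1$ for all cubes $Q$. Then there are weights $v_j\geq U_j$ with $\prod_jv_j=1$ and
\[
\sup_Q\prod_{j=1}^n\ip{v_j}_{t_j,Q}\lesssim_{\vec t}K:=\prod_{j=1}^n\Big(\frac{\tau_j}{\tau_j-t_j}\Big)^{\frac1{t_j}}.
\]
\end{theorem}

\begin{proof}
In this proof $C$ and the implicit constants depend only on $d$ and $\vec t$. Testing the hypothesis on large cubes shows that $U_j\in L^{\tau_j}_\loc$. Write $Q_k(x):=\{y:|y-x|_\infty<2^{-k}\}$, and let $\mathbb A_ku(x)$ be the mean of $u$ over $Q_k(x)$. If $y\in Q_k(x)$, then $Q_k(x)\subseteq Q_{k-1}(y)$.

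Fix $N\geq1$, and put $U_j^N:=U_j\ind_{B(0,N)}$ and $a_j^k(x):=\ip{U_j^N}_{\tau_j,Q_k(x)}$. With $c:=d\log2/\min_jt_j$ we have
\begin{equation}\label{eq:adoubling}
\log a_j^k(x)\leq c+\log a_j^{k-1}(y),\qquad y\in Q_k(x).
\end{equation}

\emph{Step 1: construction.} We define bounded Borel functions $u^k\colon\R^d\to\R^n$ such that, everywhere,
\begin{equation}\label{eq:invariant}
\sum_ju_j^k=0\qquad\text{and}\qquad u_j^k\geq\log a_j^k.
\end{equation}
There is a $k_0\leq0$ such that $a_j^k\leq1$ for all $j$ and all $k\leq k_0$. For these $k$ we put $u^k:=0$. Given $u^{k-1}$, let $\bar u^k:=\mathbb A_ku^{k-1}$ and
\[
u_j^k:=\max\{\bar u_j^k-\lambda,\ \log a_j^k\},
\]
where $\lambda=\lambda(x)\geq0$ is the smallest number for which $\sum_ju_j^k(x)=0$. This number exists. Indeed, the sum is continuous and nonincreasing in $\lambda$, and it is nonnegative for $\lambda=0$. For large $\lambda$ it equals $\sum_j\log a_j^k\leq0$ if all $a_j^k(x)$ are positive, and otherwise it tends to $-\infty$. The function $\lambda$ is Borel, since $\{\lambda\leq\lambda_0\}$ is the set where the sum formed with $\lambda_0$ is nonpositive.

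Averaging \eqref{eq:adoubling} over $y$ and using \eqref{eq:invariant} for $k-1$ gives $\log a_j^k\leq c+\bar u_j^k$. So the coordinates of $b^k:=u^k-\bar u^k$ are at most $c$. They sum to zero, and hence for all $k\in\Z$
\begin{equation}\label{eq:step}
|b_j^k|\leq nc,\qquad u_j^k\leq\max\{\bar u_j^k,\log a_j^k\}.
\end{equation}

\emph{Step 2: regularity.} We have $\bar u^k=\mathbb A_k\bar u^{k-1}+\mathbb A_kb^{k-1}$. Averaging does not increase Lipschitz constants, and $\mathbb A_kb$ has Lipschitz constant at most $d2^k\nrm{b}_\infty$ with respect to $|\cdot|_\infty$. By induction, $\bar u_j^k$ has Lipschitz constant at most $dnc2^{k+1}$. Together with \eqref{eq:step} this gives
\begin{equation}\label{eq:osc}
|u_j^k(x)-u_j^k(y)|\leq C\qquad\text{if }|x-y|_\infty\leq2^{1-k}.
\end{equation}

\emph{Step 3: the Muckenhoupt condition.} Let $k\leq N$, $z\in\R^d$ and $x\in Q_k(z)$. Fix $j$ and put $m_i:=\sup_{Q_i(x)}u_j^i$. By \eqref{eq:step} and \eqref{eq:adoubling},
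\[
m_i\leq\max\{m_{i-1},\ c+\log a_j^{i-1}(x)\}.
\]
We iterate this from $i=N$ down to $i=k+1$. For $i\geq k$ we have $Q_i(x)\subseteq Q_{k-1}(z)$. Moreover $m_k\leq C+u_j^{k-1}(z)$, by the bound on $b^k$ and \eqref{eq:osc} at level $k-1$. Therefore
\[
e^{u_j^N(x)}\lesssim\max\big\{e^{u_j^{k-1}(z)},\ M_{\tau_j}(U_j^N\ind_{Q_{k-1}(z)})(x)\big\}.
\]
By the weak type bound for the maximal operator and \eqref{eq:Kol}, the $L^{t_j}$-average of the second term over $Q_k(z)$ is at most $C(\frac{\tau_j}{\tau_j-t_j})^{1/t_j}a_j^{k-1}(z)$. Using both parts of \eqref{eq:invariant}, we conclude that
\begin{equation}\label{eq:AN}
\prod_j\ip{e^{u_j^N}}_{t_j,Q_k(z)}\lesssim K\prod_je^{u_j^{k-1}(z)}=K,\qquad k\leq N,\ z\in\R^d.
\end{equation}

\emph{Step 4: the limit.} Let $\Phi^N$ denote the function $u^N$ constructed from $\vec U^N$. By \eqref{eq:invariant} and Lebesgue differentiation, $\liminf_N\Phi_j^N\geq\log U_j$ a.e. If $Q=Q_k(0)$ is large enough, Fatou's lemma shows that $\liminf_N\ip{e^{\Phi_j^N}}_{t_j,Q}>0$ for every $j$. By \eqref{eq:AN} each of these averages is then bounded in $N$. So the positive parts of the $\Phi_j^N$ are bounded in $L^2(Q)$. Since $\sum_j\Phi_j^N=0$, the same is true of $\Phi^N$.

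Hence Lemma \ref{lem:mazur} applies with a sufficiently fast decaying $v$, and gives convex combinations $\tilde\Phi^N\to\Phi$ a.e. Put $v_j:=e^{\Phi_j}$. Then $v_j\geq U_j$ and $\prod_jv_j=1$. The bound \eqref{eq:AN} passes to $\tilde\Phi^N$ by H\"older's inequality, and to $\Phi$ by Fatou's lemma. It remains to note that every cube lies in some $Q_k(z)$ of comparable measure.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $n\geq2$ and $\vec r,\vec\rho,\vec p\in(0,\infty)^n$ with $\vec r<\vec\rho<\vec p$ and $\sum_j\frac1{p_j}=1$. Put $\frac1{t_j}:=\frac1{r_j}-\frac1{p_j}$. Let $f_1,\dots,f_n$ be measurable, none of them zero a.e., with $\Lambda:=\nrm{M_{\vec\rho}(\vec f\,)}_{L^1}<\infty$. Then there are weights with $\prod_jw_j=1$ and
\[
\prod_{j=1}^n\nrm{f_j}_{L^{p_j}_{w_j}}\lesssim_{\vec r,\vec p}\Lambda,\qquad\sup_Q\prod_{j=1}^n\ip{w_j^{-1}}_{t_j,Q}\lesssim_{\vec r,\vec p}\prod_{j=1}^n\Big(\frac1{r_j}-\frac1{\rho_j}\Big)^{-\frac1{t_j}}.
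\]
\end{proposition}

\begin{proof}
Put $\frac1{\tau_j}:=\frac1{\rho_j}-\frac1{p_j}$, so that $\tau_j>t_j$. With $a_Q$ and $H_j$ as in Lemma \ref{lem:major}, let $U_j:=|f_j|H_j^{-1/p_j}$ on $\{f_j\neq0\}$ and $U_j:=0$ elsewhere. On a dyadic cube with $a_Q>0$, \eqref{eq:major} gives
\[
U_j\leq a_Q^{-1/p_j}\ip{f_j}_{\rho_j,Q}^{\rho_j/p_j}|f_j|^{\rho_j/\tau_j},\qquad\text{so}\qquad\ip{U_j}_{\tau_j,Q}\leq a_Q^{-1/p_j}\ip{f_j}_{\rho_j,Q}.
\]
Thus $\prod_j\ip{U_j}_{\tau_j,Q}\leq1$. If $a_Q=0$, this product vanishes. So on arbitrary cubes the product is at most $C_0:=6^{d\sum_j1/t_j}$.

Apply Theorem \ref{thm:insert} to $(U_1/C_0,U_2,\dots,U_n)$ and put $w_j:=v_j^{-1}$. The second estimate follows from $\frac{\tau_j}{\tau_j-t_j}=\frac1{t_j}(\frac1{r_j}-\frac1{\rho_j})^{-1}$. For the first one,
\[
\prod_j\nrm{f_jw_j}_{L^{p_j}}\leq C_0\prod_j\nrm{H_j}_{L^1}^{1/p_j}\lesssim_{\vec r,\vec p}\Lambda.\qedhere
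\]
\end{proof}

We arrive at the converse of implication (1). Its case $m=r=q=1$, $s=\infty$ is the observation from \cite{LL26} mentioned in the introduction.

\begin{theorem}\label{thm:converse}
Let $\vec p_0$ be admissible, $\vec\rho>\vec r$ and $0<q<\sigma<s$. For every nondecreasing $\phi$ there is a $C$, depending only on $\phi$, $d$ and the exponents, such that
\[
W^{\vec p_0}_{\vec r,s}(\phi)\subseteq S^q_{\vec\rho,\sigma}(C).
\]
\end{theorem}

\begin{proof}
Choose $\theta\in(0,1)$ with $\frac1s<\frac\theta r<\frac1q$. Then $\vec p:=\vec r/\theta$ is admissible, has finite entries and satisfies $p>q$. By Theorem \ref{thm:extrap} we may assume that $\vec p_0=\vec p$, and by rescaling that $q=1$.

Let $(h,\vec f\,)\in W^{\vec p}_{\vec r,s}(\phi)$ and $g\in L^\infty_c(\R^d)$. We may assume that $\Lambda:=\nrm{M_{(\vec\rho,\sigma')}(\vec f,g)}_{L^1}$ is finite and that none of $f_1,\dots,f_m,g$ vanishes a.e. Put $n:=m+1$ and
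\[
f_n:=g,\qquad r_n:=s',\qquad\rho_n:=\sigma',\qquad p_n:=p'.
\]
Lowering the $\rho_j$ only decreases $\Lambda$, so we may assume that $r_j<\rho_j<p_j$ for all $j\leq n$. Let $w_1,\dots,w_n$ be the weights from Proposition \ref{prop:weights}, and let $\vec w=(w_1,\dots,w_m)$. Then $w_n=w^{-1}$ and $\frac1{t_n}=\frac1p-\frac1s$. Hence $[\vec w]_{\vec p,(\vec r,s)}\leq K$ for a constant $K$ depending only on $d$ and the exponents. It follows that
\[
\nrm{hg}_{L^1}\leq\nrm{h}_{L^p_w}\nrm{g}_{L^{p'}_{w^{-1}}}\leq\phi(K)\prod_{j=1}^n\nrm{f_j}_{L^{p_j}_{w_j}}\lesssim\phi(K)\Lambda.\qedhere
\]
\end{proof}

\section{Self-improvement of the multilinear \texorpdfstring{$\UMD$}{UMD} property}\label{sec:self}

For $m=1$, self-improvement of maximal inequalities is classically derived from the Rubio de Francia algorithm and the reverse H\"older inequality; see \cite{LO10}. We follow the same plan. A multilinear algorithm was given for Lebesgue spaces in \cite{Ni19}, and one for Banach function spaces over $\R^d$ is a main ingredient of \cite{Ca26}. We therefore claim no novelty for the next proposition when $\Omega$ is a point. Fixed point arguments for majorants in function spaces were used earlier in \cite{Ru12}. Our proof uses only that the maximal operator is logarithmically convex, a property that is unaffected by the additional variable $\omega$.

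\begin{proposition}\label{prop:algorithm}
Let $\vec r\in(0,\infty)^n$ and $A\geq1$, and let $Y_j$ be an $r_j$-convex quasi-Banach function space over $\R^d\times\Omega$ for $1\leq j\leq n$. Suppose that whenever $\nrm{F_j}_{Y_j}\leq1$ for all $j$, there are $G_j\geq0$ with $\nrm{G_j}_{Y_j}\leq1$ and $M_{\vec r}(\vec F)\leq A\prod_jG_j$. Put $B:=3^{1/r}A$ and $\eps:=c_dB^{-\max_jr_j}$.

Then whenever $\nrm{f_j}_{Y_j}\leq1$ for all $j$, there are $F_j\geq|f_j|$ with $\nrm{F_j}_{Y_j}\leq3^{1/r_j}$ and
\[
M_{(1+\eps)\vec r}(\vec F)\leq2^{1/r}M_{\vec r}(\vec F)\leq2^{1/r}B\prod_{j=1}^nF_j\qquad\text{a.e.}
\]
\end{proposition}

\begin{proof}
Choose $\xi_j>0$ in the unit ball of $Y_j$ and put $F_j^0:=\max\{|f_j|,\xi_j\}$. Given $\vec F^k$ with $\nrm{F_j^k}_{Y_j}\leq3^{1/r_j}$, the hypothesis provides $G_j^k$ in the unit balls with $M_{\vec r}(\vec F^k)\leq B\prod_jG_j^k$. Put $F_j^{k+1}:=\max\{F_j^0,G_j^k\}$. By $r_j$-convexity we have, for all $k\geq0$,
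\begin{equation}\label{eq:iteration}
\nrm{F_j^k}_{Y_j}\leq3^{1/r_j},\qquad M_{\vec r}(\vec F^k)\leq B\prod_jF_j^{k+1}.
\end{equation}

Let $\mc C$ be the set of measurable $(u,\delta)\colon\R^d\times\Omega\to[0,\infty)^n\times[0,\infty)$ such that the functions $F_j=F_j^0e^{u_j}$ satisfy
\[
\nrm{F_j}_{Y_j}\leq3^{1/r_j},\qquad M_{\vec r}(\vec F)\leq Be^\delta\prod_jF_j.
\]
By H\"older's inequality, $M_{\vec r}$ of a weighted geometric mean of tuples is at most the geometric mean of their maximal functions. By the inequality of arithmetic and geometric means and $r_j$-convexity, balls in $Y_j$ are stable under geometric means. So $\mc C$ is convex. It is closed under a.e.\ convergence to finite limits, by Fatou's lemma and the Fatou property of $Y_j$.

Put $u_j^k:=\log(F_j^k/F_j^0)\geq0$ and
\[
\bar u^N:=\frac1N\sum_{k=0}^{N-1}u^k,\qquad\delta^N:=\frac1N\sum_ju_j^N.
\]
Take the geometric mean of \eqref{eq:iteration} over $0\leq k<N$. Since $u^0=0$, this shows that $(\bar u^N,\delta^N)\in\mc C$.

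Choose $v_j>0$ in the unit ball of the K\"othe dual of $Y_j^{r_j}$, and let $v:=\min_j(F_j^0)^{r_j}v_j$. Then $\int e^{r_ju_j^k}v\leq3$ for all $j$ and $k$. So $(u^k)$ and $(\bar u^N)$ are bounded in $L^2(v)$, and $\delta^N\to0$ in $L^2(v)$. Lemma \ref{lem:mazur} now gives an element of $\mc C$ of the form $(u,0)$. The functions $F_j:=F_j^0e^{u_j}$ have all the required properties, except possibly the first inequality in the assertion.

To prove that inequality, fix $\omega$ outside a null set. For every cube $Q$,
\[
0<\prod_j\ip{F_j}_{r_j,Q}\leq B\operatorname*{ess\,inf}_Q\prod_jF_j<\infty.
\]
So each $\log^+F_j$ is integrable on $Q$, and $\sum_j\log F_j$ is bounded below there. Hence each $\log F_j$ is integrable on $Q$, and
\[
\prod_j\frac{\ip{F_j}_{r_j,Q}}{\exp\big(\frac1{|Q|}\int_Q\log F_j\big)}\leq B.
\]
By Jensen's inequality every factor is at least $1$, so every factor is at most $B$. Now \eqref{eq:RH}, applied to $F_j^{r_j}$, gives $\ip{F_j}_{(1+\eps)r_j,Q}\leq2^{1/r_j}\ip{F_j}_{r_j,Q}$.
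\end{proof}

The next lemma deals with the measurability questions that arise when we apply this to mixed-norm spaces.

\begin{lemma}\label{lem:mixed}
Let $\vec X\in\UMD_{\vec r,s}$, and put $n:=m+1$, $X_n:=X^*$ and $r_n:=s'$.
\begin{enumerate}[(i)]
\item The estimate \eqref{eq:LN} holds for all measurable functions on $\R^d\times\Omega$.
\item For $H\in L^1(\R^d\times\Omega)$ there are measurable $G_1,\dots,G_n\geq0$ such that, a.e.,
\[
\nrm{G_j(x,\cdot)}_{X_j}\lesssim_{\vec r,s}1,\qquad|H(x,\omega)|\leq\nrm{H(x,\cdot)}_{L^1(\Omega)}\prod_{j=1}^nG_j(x,\omega).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $f_n:=g$. We may assume that no $f_j$ vanishes a.e.\ and that the right-hand side is finite, so that $\nrm{f_j}_{X_j}\in L^{r_j}_\loc$. Let $f_j^N:=\sum_P\ip{f_j}_{r_j,P}\ind_P$, where $P$ runs over the standard dyadic cubes of side length $2^{-N}$ in $[-2^N,2^N)^d$. By Minkowski's inequality this is a simple $X_j$-valued function.

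Given a cube $Q$, let $Q'$ be the concentric cube whose side length is larger by $2^{1-N}$. It contains every $P$ that meets $Q$. We have $|Q'|\leq3^d\max\{|Q|,|P|\}$, and Minkowski's inequality gives in either case
\[
\ip{\nrm{f_j^N}_{X_j}}_{r_j,Q}\leq3^{d/r_j}\ip{\nrm{f_j}_{X_j}}_{r_j,Q'}.
\]
So the right-hand side of \eqref{eq:LN} for the $f_j^N$ is bounded by a multiple of that for the $f_j$. On the other hand, considering only the cubes $P\subseteq Q$ shows that $\ip{f_j}_{r_j,Q}\leq\liminf_N\ip{f_j^N}_{r_j,Q}$ for a.e.\ $\omega$. The claim follows from Theorem \ref{thm:LN} and Fatou's lemma.

(ii) Dividing by $\nrm{H(x,\cdot)}_{L^1}$ where it is nonzero, we obtain a strongly measurable function with values in the unit ball of $L^1(\Omega)$. Outside a null set it is a uniform limit of countably valued functions. So it equals $\sum_{k\geq0}H_k$, with $H_k$ countably valued and $\nrm{H_k(x)}_{L^1}\leq3\cdot2^{-k}$.

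Factoring each value by Lozanovskii's theorem and the definition of $X$, we find countably valued $G_{j,k}\geq0$ with
\[
|H_k|\leq\prod_jG_{j,k},\qquad\nrm{G_{j,k}(x)}_{X_j}\leq(6\cdot2^{-k})^{1/n}.
\]
Let $G_j:=(\sum_kG_{j,k}^{r_j})^{1/r_j}$. The norm bound follows from $r_j$-convexity and the Fatou property. Since $\sum_{j=1}^n\frac1{r_j}>1$, H\"older's inequality gives $\sum_k\prod_jG_{j,k}\leq\prod_jG_j$.
\end{proof}

\begin{theorem}\label{thm:self}
Let $\vec X\in\UMD_{\vec r,s}$ and let $\vec p\in(0,\infty)^m$ be admissible with $p>1$. There are $C,\gamma\geq1$ with the following property. For all $\vec w\in A_{\vec p,(\vec r,s)}$ and $\eps:=C^{-1}[\vec w]_{\vec p,(\vec r,s)}^{-\gamma}$,
\[
\nrm{M_{(1+\eps)(\vec r,s')}(\vec f,g)}_{L^1(\R^d\times\Omega)}\leq C[\vec w]_{\vec p,(\vec r,s)}^\gamma\,\nrm{g}_{L^{p'}_{w^{-1}}(\R^d;X^*)}\prod_{j=1}^m\nrm{f_j}_{L^{p_j}_{w_j}(\R^d;X_j)}.
\]
\end{theorem}

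\begin{proof}
Keep the notation of Lemma \ref{lem:mixed}, and put $p_n:=p'$ and $w_n:=w^{-1}$. Since $p_j>r_j$, the space $Y_j:=L^{p_j}_{w_j}(\R^d;X_j)$ is $r_j$-convex for each $j\leq n$.

Let $\nrm{F_j}_{Y_j}\leq1$ and $H:=M_{(\vec r,s')}(F_1,\dots,F_n)$. By Lemma \ref{lem:mixed}(i) and Proposition \ref{prop:max},
\[
\Lambda:=\nrm{H}_{L^1(\R^d\times\Omega)}\lesssim[\vec w]_{\vec p,(\vec r,s)}^{\gamma_0}
\]
for some $\gamma_0$ depending only on the exponents. If $\Lambda>0$, Lemma \ref{lem:mixed}(ii) gives
\[
H(x,\omega)\leq\Lambda\prod_{j=1}^n\Big(\frac{\nrm{H(x,\cdot)}_{L^1}}\Lambda\Big)^{\frac1{p_j}}w_j(x)^{-1}G_j(x,\omega),
\]
and the $j$-th factor has norm $\lesssim1$ in $Y_j$. So the hypothesis of Proposition \ref{prop:algorithm} holds with $A\eqsim[\vec w]_{\vec p,(\vec r,s)}^{\gamma_0}$. Integrate its conclusion, and use that $\nrm{\prod_jF_j}_{L^1}\leq\prod_j\nrm{F_j}_{Y_j}$ by H\"older's inequality.
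\end{proof}

\section{Main results}\label{sec:main}

In this section $\vec r\in(0,\infty)^m$ and $s\in(r,\infty]$. The functions $h,f_1,\dots,f_m$ are measurable on $\R^d\times\Omega$, with $f_j(x,\cdot)\in X_j$ for a.e.\ $x$. We say that $(h,\vec f\,)$ belongs to a class \emph{fiberwise} if $(h(\cdot,\omega),\vec f(\cdot,\omega))$ belongs to it for a.e.\ $\omega$.

\begin{theorem}\label{thm:main1}
Let $\vec X\in\UMD^*_{\vec r,s}$, and suppose that $(h,\vec f\,)\in W^{\vec p_0}_{\vec r,s}(\phi)$ fiberwise for some admissible $\vec p_0$. Then for all admissible $\vec p$, all $\vec\rho>\vec r$ and all $0<q<\sigma<s$,
\[
(\nrm{h}_X,\nrm{\vec f\,}_{\vec X})\in W^{\vec p}_{\vec r,s}(\psi)\cap S^q_{\vec\rho,\sigma}(C),
\]
where $\psi$ and $C$ depend only on $\phi$, $\vec X$, $d$ and the exponents.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:extrap} and \ref{thm:converse}, applied to $(\nrm{h}_X,\nrm{\vec f\,}_{\vec X})$, it suffices to prove the weighted bound for one admissible $\vec p$. After rescaling we may assume that $s>1$ and $\vec X\in\UMD_{\vec r,s}$. Fix an admissible $\vec p$ with finite entries and $p>1$, as in the proof of Theorem \ref{thm:converse}.

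By Theorem \ref{thm:converse}, for each $\eps>0$ there is a $C(\eps)$ such that for a.e.\ $\omega$ and all measurable $g$ on $\R^d$
\[
\nrm{h(\cdot,\omega)g}_{L^1(\R^d)}\leq C(\eps)\nrm{M_{(1+\eps)(\vec r,s')}(\vec f(\cdot,\omega),g)}_{L^1(\R^d)}.
\]
The maximal function increases with $\eps$, so we may take $C(\eps)$ nonincreasing.

Let $\vec w\in A_{\vec p,(\vec r,s)}$, take $\eps$ from Theorem \ref{thm:self}, and let $g$ be in the unit ball of $L^{p'}_{w^{-1}}(\R^d;X^*)$. Applying the last estimate to $g(\cdot,\omega)$ and integrating over $\Omega$, we obtain
\[
\nrm{hg}_{L^1(\R^d\times\Omega)}\leq C(\eps)\,C\,[\vec w]_{\vec p,(\vec r,s)}^\gamma\prod_{j=1}^m\nrm{f_j}_{L^{p_j}_{w_j}(\R^d;X_j)}.
\]
The constant is a nondecreasing function of $[\vec w]_{\vec p,(\vec r,s)}$, so \eqref{eq:duality} completes the proof.
\end{proof}

The multilinear $\UMD$ condition is necessary for this theorem. As a consequence, the condition does not depend on the rescaling parameter.

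\begin{theorem}\label{thm:char}
Let $q\in(0,s)$. Suppose that each $X_j$ is $r_j$-convex and that $X$ is order-continuous, $q$-convex and $s$-concave. The following are equivalent:
\begin{enumerate}[(i)]
\item $\vec X^q\in\UMD_{\vec r/q,s/q}$;
\item $\vec X\in\UMD^*_{\vec r,s}$;
\item there is an admissible $\vec p$ with $p>q$ such that for every nondecreasing $\phi$ there is a $C$ with
\[
\nrm{h}_{L^p(\R^d;X)}\leq C\prod_{j=1}^m\nrm{f_j}_{L^{p_j}(\R^d;X_j)}
\]
whenever $(h,\vec f\,)\in W^{\vec p}_{\vec r,s}(\phi)$ fiberwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows from Theorem \ref{thm:main1}. Assume (iii) and rescale to $q=1$. Then $X^*$ is $s'$-convex, so it remains to prove the maximal estimate.

Let $\mc D$ be a finite collection of cubes, and let $f_j\in L^{p_j}(\R^d;X_j)$ and $g\in L^{p'}(\R^d;X^*)$. Put $a_Q(\omega):=\prod_j\ip{f_j(\cdot,\omega)}_{r_j,Q}$. Enumerate $\mc D$, and let $E_Q(\omega)$ be the set of $x\in Q$ for which $Q$ is the first cube containing $x$ that attains the maximum in $M^{\mc D}_{(\vec r,s')}(\vec f,g)(x,\omega)$. For fixed $\omega$ these sets are disjoint. Define
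\[
h:=\sum_{Q\in\mc D}\frac{|E_Q|}{|Q|}\,a_Q\,b_Q\ind_Q,\qquad b_Q:=\Big(\frac{|g|}{\ip{g}_{s',Q}}\Big)^{s'-1},
\]
where $b_Q:=1$ if $s=\infty$ or $\ip{g}_{s',Q}=0$. This function is jointly measurable. We have $\ip{b_Q}_{s,Q}=1$ and $\ip{b_Qg}_{1,Q}=\ip{g}_{s',Q}$. So for a.e.\ $\omega$ and every measurable $\tilde g$ on $\R^d$,
\begin{align*}
\int h|g|\dd x&=\nrm{M^{\mc D}_{(\vec r,s')}(\vec f,g)}_{L^1(\R^d)},\\
\int h|\tilde g|\dd x&\leq\sum_{Q\in\mc D}|E_Q|\,a_Q\ip{\tilde g}_{s',Q}\leq\nrm{M_{(\vec r,s')}(\vec f,\tilde g)}_{L^1(\R^d)}.
\end{align*}
By the second line, Proposition \ref{prop:max} and duality, $(h,\vec f\,)\in W^{\vec p}_{\vec r,s}(\phi)$ fiberwise, for a $\phi$ depending only on $d$ and the exponents. The first line and (iii) now give
\[
\nrm{M^{\mc D}_{(\vec r,s')}(\vec f,g)}_{L^1(\R^d\times\Omega)}=\nrm{hg}_{L^1(\R^d\times\Omega)}\leq C\,\nrm{g}_{L^{p'}(\R^d;X^*)}\prod_{j=1}^m\nrm{f_j}_{L^{p_j}(\R^d;X_j)},
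\]
with $C$ independent of $\mc D$. This proves (i).
\end{proof}

The final step of the next proof is the Fubini argument of \cite[Theorem 5.1]{LN22}.

\begin{theorem}\label{thm:main2}
Let $\vec X\in\UMD^*_{\vec r,s}$ and $0<q\leq q_0<s$, and suppose that $X$ is $q$-convex. If $(h,\vec f\,)\in S^{q_0}_{\vec r,s}(C)$ fiberwise, then
\[
(\nrm{h}_X,\nrm{\vec f\,}_{\vec X})\in S^q_{\vec r,s}(cC),
\]
where $c$ depends only on $\vec X$, $d$ and the exponents.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:conj} we may assume that $q_0=q$, and by Theorem \ref{thm:char} we have $\vec X^q\in\UMD_{\vec r/q,s/q}$. Rescale to $q=1$. Let $g\in L^\infty_c(\R^d)$ and let $G$ be in the unit ball of $L^\infty(\R^d;X^*)$. The hypothesis and Lemma \ref{lem:mixed}(i) yield
\[
\nrm{hgG}_{L^1(\R^d\times\Omega)}\leq C\nrm{M_{(\vec r,s')}(\vec f,gG)}_{L^1(\R^d\times\Omega)}\lesssim C\big\|M_{(\vec r,s')}(\nrm{\vec f\,}_{\vec X},g)\big\|_{L^1(\R^d)}.
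\]
Take the supremum over $G$ and use \eqref{eq:duality}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:linear} and \ref{thm:main} and of Corollary \ref{cor:weights}]
If $\vec f\in L^\infty_c(\R^d;\vec X)$ is simple, then $f_j(\cdot,\omega)$ and $\nrm{f_j}_{X_j}$ belong to $L^\infty_c(\R^d)$. So the hypotheses on $T$ hold fiberwise for $(\widetilde T(\vec f\,),\vec f\,)$. Theorem \ref{thm:main1} gives Corollary \ref{cor:weights}. It also gives Theorem \ref{thm:main}(i) with the sparse form replaced by the norm of the maximal function, and Theorem \ref{thm:main2} does the same for the first assertion of (ii).

In (i) we may lower $\vec\rho$ and raise $\sigma$ so that $\rho<\sigma$. Then in both cases the norm of the maximal function is finite, and hence bounded by a multiple of a single sparse form. The pointwise assertion in (ii) follows from Theorem \ref{thm:pointwise}. Theorem \ref{thm:linear} is the case $m=r=q=q_0=1$, $s=\infty$.
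\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Quantitative bounds in the quasi-Banach range}
By Theorems \ref{thm:conj} and \ref{thm:char}, the hypotheses of \cite[Theorem 5.2]{LN22} hold for every $q\leq q_0$ for which $X$ is $q$-convex. The conclusion of that theorem then reads as follows.

\begin{proposition}
Let $T$ be $m$-linear and satisfy $(\vec r,s,q_0)$-sparse domination. Let $\vec X\in\UMD^*_{\vec r,s}$, with $X$ $q$-convex for some $q\leq q_0$. Then the estimate in Corollary \ref{cor:weights} holds for all admissible $\vec p$ with
\[
\psi(t)\eqsim C_T\,t^\gamma,\qquad\gamma=\max\Big\{\frac{\frac1{r_1}}{\frac1{r_1}-\frac1{p_1}},\dots,\frac{\frac1{r_m}}{\frac1{r_m}-\frac1{p_m}},\frac{\frac1q-\frac1s}{\frac1p-\frac1s}\Big\}.
\]
\end{proposition}

By \cite[Proposition 4.8]{LN22} this applies to $X_j=\ell^{t_j}$ for every admissible $\vec t$, with $q=\min\{t,q_0\}$. For $t<q_0$, this bound was obtained in \cite[Proposition 6.1]{LN22} only under the assumption of pointwise sparse domination.

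\subsection{Rough homogeneous singular integrals}
Let $T$ be the principal value convolution with $\Theta(x/|x|)|x|^{-d}$, where $\Theta\in L^\infty(S^{d-1})$ has mean zero. By \cite[Theorem A]{CCDO17}, applied to the adjoint, $T$ satisfies $(r,\infty,1)$-sparse domination for every $r\in(1,\infty)$, with $C_T\lesssim r'\nrm{\Theta}_\infty$. Theorem \ref{thm:main}(ii) turns this into the pointwise bound
\[
\nrm{\widetilde Tf}_X\lesssim_{X,r}\nrm{\Theta}_\infty\sum_{l=1}^L\sum_{Q\in\mc S_l}\ip{\nrm{f}_X}_{r,Q}\ind_Q
\]
for every $X\in\UMD_{r,\infty}$. This includes the scalar case.

\subsection{The bilinear Hilbert transform and commutators}
Let $r_1,r_2,s\in(1,\infty)$ with $r<s$ and
\[
\max\{\tfrac1{r_1},\tfrac12\}+\max\{\tfrac1{r_2},\tfrac12\}+\max\{\tfrac1{s'},\tfrac12\}<2.
\]
By \cite{CDO18} the bilinear Hilbert transform satisfies $(\vec r,s,1)$-sparse domination, and hence \eqref{eq:weighted}. The condition on the exponents is open. So Theorem \ref{thm:converse}, applied with slightly smaller $r_j$ and larger $s$, gives $(\vec r,s,q)$-sparse domination for all $q<s$. The scalar $\ell^q$-estimates, proved in \cite{BM21} by the helicoidal method, are thus a formal consequence of \cite{CDO18}.

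More generally, let $r_j\geq1$ and $s>1$, and let $T$ be any $m$-linear operator satisfying \eqref{eq:weighted}. It is shown in \cite{LMO20} that the iterated commutators of $T$ with $\mathrm{BMO}$ functions again satisfy \eqref{eq:weighted} for admissible $\vec p$ with finite entries. Theorem \ref{thm:main}(i) and Corollary \ref{cor:weights} therefore give vector-valued sparse domination and weighted bounds for these commutators, for every $\vec X\in\UMD^*_{\vec r,s}$. No information on the kernel of $T$ is needed.

\subsection{The loss in the exponents}
Theorem \ref{thm:main}(i) fails at both endpoints, already for scalar functions.

\begin{example}\label{ex:loss}
Let $d=m=r=1$ and $s=\infty$. Put $I=(0,1)$, $\beta(x)=\log^2(1/x)\ind_I(x)$ and
\[
Tf:=\Big(\int f\beta\Big)\ind_I+\Big(\int_If\Big)\beta.
\]
The function $\beta$ lies in $L^t$ for all $t<\infty$. So H\"older's inequality and \eqref{eq:RH}, applied to $w^{\pm2}$, show that $T$ satisfies \eqref{eq:weighted} with $p=2$. For $k_\delta:=\delta^{-1}\ind_{(0,\delta)}$ with $0<\delta<\frac12$, both $\int(Tk_\delta)\ind_I$ and $\int(T\ind_I)k_\delta$ are at least $\log^2(1/\delta)$. However, for every $t\in[1,\infty)$,
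\[
\nrm{M_{(1,t)}(k_\delta,\ind_I)}_{L^1}\lesssim_t\log(1/\delta).
\]
Hence $T$ satisfies neither $(1,\sigma,1)$-sparse domination for any $\sigma>1$, nor $(\rho,\infty,1)$-sparse domination for any $\rho\in[1,\infty)$.
\end{example}

\end{document}
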